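# A short proof of the classification of non-negatively curved 5-manifolds with $T^2$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galaz-Garcia and Searle classified closed, simply connected, non-negatively curved 5-manifolds with an isometric $T^2$ action. We deduce their theorem from two elementary inequalities for a single count of singular strata. One follows from Alexander duality, the other from comparison geometry. The proof uses no Ricci flow, no branched covers and no decomposition of the manifold.

## 1. Introduction

**Theorem** (Galaz-Garcia and Searle [GGS]). *Let $M$ be a closed, simply connected Riemannian 5-manifold of non-negative sectional curvature on which $T=T^2$ acts isometrically and almost effectively. Then $M$ is diffeomorphic to $S^5$, $S^3\times S^2$, the non-trivial bundle $S^3\tilde\times S^2$, or $SU(3)/SO(3)$.*

### Previous proofs

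Rong [R] treated positive curvature. The proof in [GGS] writes $M$ as a union of two disc bundles and then computes $H_2(M)$.

When $M/T$ has no boundary, that proof identifies $M/T$ with $S^3$ by the Poincaré conjecture. It shows that singular cycles are unknotted, using the Alexandrov branched covers of Grove and Wilking [GW] and the equivariant Poincaré conjecture. It then works through a list of weighted graphs. Escher and Searle [ES] follow the same method in dimension six.

The case with boundary also follows from the classification of fixed point homogeneous 5-manifolds by Galaz-Garcia and Spindeler [GGSp]. This uses the soul construction, a disc bundle decomposition (later generalized in [Sp]) and Hamilton's work on 3-manifolds. I know of no earlier proof of the theorem that avoids these decompositions.

### What is new

Dividing by the kernel, we assume that the action is effective. Put $X=M/T$ and define:

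- $c$, the number of isolated circle orbits;
- $k$, the number of orbits with isotropy group $\mathbb Z_2\times\mathbb Z_2$;
- $f$, the number of *faces*, that is, 3-dimensional components of fixed point sets of circle subgroups;
- $s$, the number of components of $\partial X$.

**Proposition A.** *For every smooth effective $T^2$ action on a closed, simply connected 5-manifold $M$, and every field $\mathbb F$,*
$$b_2(M;\mathbb F)+3\le c+k+f+s .$$

**Proposition B.** *If the action preserves a metric of non-negative curvature, then*
$$c+k+f+s\le 4 .$$

*Proof of the Theorem.* The propositions give $\dim (H_2(M;\mathbb Z)\otimes\mathbb F_p)\le1$ for every prime $p$. Hence $H_2(M;\mathbb Z)$ is cyclic.

By Barden and Smale [B, Sm], every closed, simply connected smooth 5-manifold other than $S^5$ is a connected sum of manifolds of the following kinds:

- $S^3\times S^2$ and $S^3\tilde\times S^2$, with $H_2=\mathbb Z$;
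- $SU(3)/SO(3)$, with $H_2=\mathbb Z_2$;
- manifolds with $H_2=\mathbb Z_m\oplus\mathbb Z_m$, $m\ge2$.

If $H_2$ is cyclic, there is only one summand, and it is not of the last kind. ∎

The main new step is Proposition A. It holds over every field and allows arbitrary isotropy, so it controls the torsion of $H_2(M)$ however the singular set is knotted. Curvature is then needed only to count strata. Apart from the Barden–Smale classification, which the earlier proof also uses, we quote only textbook facts from algebraic topology, transformation groups [Br] and Riemannian geometry [CE].

Several ingredients are adapted from earlier work and are reproved here.

- For actions with only free orbits and isolated circle orbits, Proposition A goes back to [R] and [GGS]. The absence of closed edges in Lemma 1 goes back to Montgomery and Yang [MY].
- Angle counting is due to Hsiang and Kleiner [HK], and the bound of four points to Kleiner [K] and Searle and Yang [SY]. Our treatment of the equality case is a variant of that in [GW]. That $c=4$ forces $k=0$ is shown differently in [GGS].
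- The concavity argument is that of Cheeger and Gromoll [CG], applied to orbit spaces as in [GS, GGSp].

## 2. The orbit space

Sections 2 and 3 use no curvature assumption. Fix an invariant metric. For $x\in X$, let $H=H_x$ be the isotropy group, $V=V_x$ the normal space at a point of the orbit, and $\Sigma_x$ the quotient of the unit sphere of $V$ by $H$.

Since $T$ is abelian and acts effectively, $H$ acts faithfully on $V$. Since $T$ is connected and $M$ is orientable, $H\subset SO(V)$. By the slice theorem, $X$ is modelled near $x$ on $V/H$. There are three cases.

**$H$ is finite.** Then $H$ is an abelian subgroup of $SO(3)$, so it is a cyclic rotation group or the diagonal group $\mathbb Z_2\times\mathbb Z_2$. In both cases $V/H\cong\mathbb R^3$.

The points of $X$ with non-trivial finite cyclic isotropy form a 1-manifold, whose components we call *edges*. The isotropy group is constant along an edge, and its order is the *order* of the edge. A point with isotropy $\mathbb Z_2\times\mathbb Z_2$ is a *Klein vertex*. Exactly three edge ends meet there, all of order 2.

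**$\dim H=1$.** Then $H\cong S^1\times\mathbb Z_m$ has a dense cyclic subgroup, so it lies in a maximal torus of $SO(4)$. In suitable coordinates,
$$V=\mathbb C^2,\qquad H=\{(\lambda,\mu)\in U(1)^2:\lambda^a\mu^b=1\},\qquad a\ge1,\ b\ge0 .$$

If $b=0$, then $V/H=(\mathbb C/\mathbb Z_a)\times[0,\infty)$. So $x$ is a boundary point lying on exactly one face. (We identify faces with their images in $X$.) An edge ends at $x$ exactly when $a\ge2$.

If $b\ge1$, then $x$ is an isolated circle orbit, which we call a *circle vertex*. Write points of $S^3$ as $(e^{i\theta_1}\cos r,\,e^{i\theta_2}\sin r)$. Then $\Sigma_x$ is a 2-sphere with polar coordinates $r\in[0,\pi/2]$ and $\theta=a\theta_1+b\theta_2\in\mathbb R/2\pi\mathbb Z$, and its metric is
$$dr^2+\Big(\frac{a^2}{\cos^2r}+\frac{b^2}{\sin^2r}\Big)^{-1}d\theta^2. \tag{1}$$
The poles have isotropy groups $\mathbb Z_b$, $\mathbb Z_a$ and cone angles $2\pi/b$, $2\pi/a$. All other points have trivial isotropy. So edges leave $x$ exactly through the poles of cone angle less than $2\pi$.

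**$H=T$.** Then $V=\mathbb C\oplus\mathbb C\oplus\mathbb R$ with the standard action, and $V/H=[0,\infty)^2\times\mathbb R$. Exactly two faces meet at $x$. Their normal planes are the two summands $\mathbb C$.

Thus $X$ is a compact topological 3-manifold, with $c+k$ *vertices* in its interior. It is simply connected, because $M$ is and the orbits are connected [Br, II.6.3]. Hence $H_1(\partial X)=0$ by duality, and $\partial X$ consists of $s$ spheres.

The fixed points of $T$ form finitely many disjoint circles in $\partial X$. The faces are the closures of the complementary regions, since removing circles from a connected 3-manifold leaves it connected.

Collapse each boundary sphere to a point. The result $\hat X$ is a closed, simply connected 3-manifold, hence a homology sphere. Let $R\subset\hat X$ be the set of free orbits. Its complement $\Gamma$ consists of $c+k+s$ points and a finite number $e$ of edges. Each edge is either a circle or an open arc ending at these points.

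## 3. Proof of Proposition A

Remove from $M$ the vertex orbits, the fixed points of $T$, and the boundary orbits at which an edge ends. These form finitely many circles and 2-tori, of codimension at least 3. By general position, the remaining manifold $N$ is simply connected and $H_2(N)\to H_2(M)$ is onto.

Let $U\subset N$ be the union of the free orbits. Then $N\setminus U$ is a properly embedded submanifold of codimension 2. It has $e+f$ components, one for each edge and one for each face.

Let $T$ act freely on $S^3\times S^3$ by the two Hopf actions, and put
$$N'=(N\times S^3\times S^3)/T,\qquad U'=(U\times S^3\times S^3)/T .$$
The homotopy sequence of the principal $T$-bundle over $N'$ gives $\pi_1(N')=1$ and $\pi_2(N')\cong\pi_2(N)\oplus\mathbb Z^2$. By the Hurewicz theorem,
$$b_2(N';\mathbb F)\ge b_2(M;\mathbb F)+2. \tag{2}$$

The bundle $U'\to R$ has 2-connected fibre $S^3\times S^3$, so it induces isomorphisms on $H_1$ and $H_2$. With coefficients in $\mathbb Z$ or $\mathbb F$, the exact sequence of the pair $(N',U')$ therefore reads
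$$H_2(R)\to H_2(N')\to H_2(N',U')\xrightarrow{\ \partial\ }H_1(R)\to0. \tag{3}$$

By the Thom isomorphism (with local coefficients if necessary), $H_2(N',U')$ is generated by $e+f$ small normal discs, one for each component of $N\setminus U$. The boundary of the disc of a face lies in a single orbit, so $\partial$ sends this disc to $0$. For an edge of order $m$, it sends the disc to $m$ times a meridian of the edge.

**Lemma 1.** *The orders of the edges on a simple closed curve in $\Gamma$ have greatest common divisor 1. In particular, no edge is a circle.*

*Proof.* Linking number with the curve in $\hat X$ is a homomorphism $H_1(R;\mathbb Z)\to\mathbb Z$. It takes the value $\pm1$ on the meridians of the edges of the curve, so it is onto. It vanishes on the meridians of all other edges. Since $\partial$ is onto, the orders of the edges of the curve generate $\mathbb Z$. ∎

So $\Gamma$ is a finite graph with $\chi(\Gamma)=c+k+s-e$. It is not empty: otherwise $R=\hat X$ and $N'=U'$, so $H_2(N')=0$, contrary to (2). Alexander duality over $\mathbb F$ now gives
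$$b_2(R)=b_0(\Gamma)-1,\qquad b_1(R)=b_1(\Gamma).$$
Counting dimensions in (3) and using (2),
$$b_2(M;\mathbb F)+2\le b_2(R)+(e+f)-b_1(R)=\chi(\Gamma)-1+e+f=c+k+f+s-1 .$$
This proves Proposition A. ∎

We need one more consequence of Lemma 1.

**Lemma 2.** *If $k\ge1$, then $c+s\ge k+2$. If also $s=0$, some edge joins a Klein vertex to a circle vertex.*

*Proof.* The edges incident to Klein vertices all have order 2. By Lemma 1, they form a forest together with their endpoints. The $k$ Klein vertices have degree 3 in this forest, so it has at least $k+2$ leaves. Each leaf is a circle vertex or a collapsed sphere, and is adjacent to a Klein vertex. ∎

## 4. Segments and angles

From now on $M$ has non-negative curvature. A *segment* in $X$ is the projection of a geodesic of $M$ that realizes the distance between two orbits. A segment from $x$ is determined by its length and its direction in $\Sigma_x$.

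The *angle* $\angle(v,w)$ between two directions is their distance in $\Sigma_x$. Two segments from $x$ have lifts meeting at exactly this angle. So Toponogov's hinge theorem in $M$ gives:

> **(T)** Each angle of a triangle of segments is at least the corresponding angle of the Euclidean triangle with the same side lengths.

We also use Kleiner's observation [K], which holds for every isometric action of a compact group:

> **(K)** The isotropy group at an interior point of a lifted segment fixes the whole lift.

Indeed, otherwise we could move one half of the lift and obtain a broken shortest path between the two orbits.

By (K), isotropy is constant on the interior of a segment. At a vertex $x$, the group $H_x$ fixes no non-zero vector of $V_x$, so no segment passes through a vertex. Hence *segments from a point to different vertices have different directions*.

**Lemma 3.** *Let $x$ be a circle vertex.*

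(a) *For each $v\in\Sigma_x$, at most one $w\in\Sigma_x$ satisfies $\angle(v,w)\ge\pi/2$.*

(b) *The three angles between three distinct points of $\Sigma_x$ sum to at most $\pi$. Call the triple* tight *if equality holds.*

(c) *A tight triple contains the direction of every edge at $x$.*

(d) *If every triple among four distinct points $v_0,\dots,v_3$ is tight, then $\angle(v_0,v_i)=\pi/2$ for some $i$.*

*Proof.* For $a=b=1$, the metric (1) is the round metric of radius $1/2$. Denote its distance function by $d_0$. For all other $(a,b)$, the coefficient of $d\theta^2$ is strictly smaller away from the poles. So $\angle\le d_0$, which gives (a).

If $u^*$ is the antipode of $u$, then
$$d_0(v,w)\le d_0(v,u^*)+d_0(u^*,w)=\pi-d_0(u,v)-d_0(u,w).$$
This gives (b). Equality forces $u^*$ to lie on a shortest round arc from $v$ to $w$. Hence a tight triple cuts a great circle into three arcs, each of which is a shortest path of the same length in both metrics.

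(c) If there is an edge at $x$, then $(a,b)\ne(1,1)$. A great circle missing the poles is then strictly shorter in (1) than in the round metric. So our great circle contains both poles. A shortest path cannot pass through a point of cone angle less than $2\pi$, so each such pole belongs to the triple.

(d) Here $\angle=d_0$ on the four points. If no $v_i$ were antipodal to $v_0$, the shortest round arcs from $v_0$ to $v_1,v_2,v_3$ would be unique. Any two of them would leave $v_0$ in opposite directions, which is impossible for three arcs. ∎

## 5. Proof of Proposition B when $\partial X=\emptyset$

Here $f=s=0$. If $c\le3$, then $k\le1$ by Lemma 2 and we are done. So let $c\ge4$, and join each pair of circle vertices by a segment.

Any four circle vertices span four triangles, with twelve angles in all. Grouped by triangles, these angles sum to at least $4\pi$, by (T). Grouped by vertices, they sum to at most $4\pi$, by Lemma 3(b). Therefore every angle equals its Euclidean comparison angle, and at each circle vertex every triple of the chosen directions is tight.

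Suppose $c\ge5$. Choose circle vertices $x,y$ as far apart as possible. By Lemma 3(d), the segment $xy$ makes a right angle at $x$ with the segment to some circle vertex $z$. Then $d(y,z)^2=d(x,y)^2+d(x,z)^2$, contradicting the choice of $x,y$. So $c=4$.

By Lemma 3(c), an edge leaving a circle vertex starts along one of the chosen segments. Isotropy is constant on the interior of that segment, so this interior is the whole edge. The edge therefore ends at another circle vertex. By Lemma 2, $k=0$. ∎

## 6. Proof of Proposition B when $\partial X\ne\emptyset$

**Lemma 4.** *Let $F$ be a face and $\rho=d(F,\cdot)$. Let $x\in X\setminus F$, let $v\in\Sigma_x$ be the direction of a shortest segment to $F$, and let $w\in\Sigma_x$ be the direction of a segment to a point $y$. Then*
$$\rho(y)\le\rho(x)-d(x,y)\cos\angle(v,w). \tag{4}$$

*Proof.* By the first variation formula, it suffices to show that $\rho$ is concave along segments. Let $S$ be the circle fixing $F$. A segment of $X$ lifts to a segment of $Y=M/S$, so we work in $Y$. The free $S$-orbits form a dense Riemannian manifold $Y_0\subset Y$, which has non-negative curvature by O'Neill's formula.

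We first check that $Y_0\cup F$ is a smooth Riemannian manifold with totally geodesic boundary $F$. Near a point of $F$, take tubular coordinates $(p,z)\in F\times\mathbb C$ on $M$ in which $S$ rotates $z=r+it$. On the hypersurface $t=0$, the quotient metric is
$$g-g(\cdot,\partial_t)^2/g(\partial_t,\partial_t).$$
This metric is smooth across $r=0$ and invariant under $r\mapsto-r$, as required.

Let $\sigma$ be a geodesic in $Y_0$, and $\gamma$ a shortest segment from $\sigma(0)$ to $F$. By (K), $\gamma$ lies in $Y_0\cup F$. Let $W$ be the parallel field along $\gamma$ whose initial value is the component of $\sigma'(0)$ normal to $\gamma$. Its final value is tangent to $F$. Vary $\gamma$ through curves from $\sigma(\tau)$ to $F$, with $W$ as the normal part of the variation field. Their lengths satisfy $L(\tau)\ge\rho(\sigma(\tau))$, with equality at $\tau=0$, and
$$L''(0)=-\int\langle R(W,\gamma')\gamma',W\rangle\le0 .$$
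Such an upper barrier exists at every point of $\sigma$, so $\rho\circ\sigma$ is concave.

Finally, take any segment of $Y$. A subsegment of its interior is the only segment between its endpoints, because geodesics of $M$ do not branch. It is therefore a limit of segments with endpoints in $Y_0$. These lie in $Y_0$ by (K), and concavity passes to the limit. ∎

**Lemma 5.** *The function $\rho$ attains its maximum at every vertex. If a face $F'$ is disjoint from $F$, then the set of maximum points of $\rho$ is exactly $F'$.*

*Proof.* At a vertex $x$, every $H_x$-orbit in $V_x$ has average zero. So all angles in $\Sigma_x$ are at most $\pi/2$, and (4) gives $\rho(y)\le\rho(x)$ for all $y$.

Now let $x\in F'$ minimize $\rho|_{F'}$. Then the direction $v$ to $F$ is normal to $F'$. The circle fixing $F'$ is transitive on the unit normal vectors of $F'$ at a point, so all of them represent $v$. Hence $\angle(v,w)\le\pi/2$ for all $w$, and $x$ is a maximum point by (4).

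It follows that $\rho$ is constant on $F'$, so the last paragraph applies to every $x\in F'$. Given $y\notin F'$, choose $x\in F'$ nearest to $y$. Then $w$ is also normal to $F'$. So $w=v$, and (4) gives $\rho(y)<\rho(x)$. ∎

We can now count. The fixed circles of $T$ cut the boundary spheres into faces. An innermost region gives a face $F_0$ that meets at most one other face.

**Case 1: some two faces are disjoint.** By Lemma 5 there are no vertices, and each face is disjoint from at most one other. If $s=1$, applying this to $F_0$ gives $f\le3$. If $s\ge2$, take two faces in different spheres. A third face would be disjoint from one of them, so $f=s=2$. Either way, $c+k+f+s\le4$.

**Case 2: any two faces meet.** Then $s=1$, and $f\le2$ by the choice of $F_0$. We may therefore assume $c+k\ge2$. By Lemma 2 there is a circle vertex $x$. Choose directions $v_1,\dots,v_f$ of shortest segments from $x$ to the faces, and directions $w_1,\dots,w_{c+k-1}$ of segments from $x$ to the other vertices.

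The $w_j$ are distinct, as noted in Section 4. So are the $v_i$. Indeed, by (K), the interior of a segment from $x$ has finite isotropy and so misses $\partial X$. Shortest segments to two faces with the same direction would thus coincide and arrive normal to both faces. But at a common point, the normal planes of two faces intersect trivially.

By Lemma 5, all vertices have the same distance from any given face. So (4) gives $\angle(v_i,w_j)\ge\pi/2$ for all $i,j$. By Lemma 3(a), there is only one $v_i$ and only one $w_j$. Thus $f=1$ and $c+k=2$, and $c+k+f+s=4$.

This completes the proof of Proposition B, and of the Theorem. ∎

## References

[B] D. Barden, *Simply connected five-manifolds*, Ann. of Math. 82 (1965), 365–385.

[Br] G. E. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.

[CE] J. Cheeger and D. Ebin, *Comparison theorems in Riemannian geometry*, North-Holland, 1975.

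[CG] J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.

[ES] C. Escher and C. Searle, *Non-negatively curved 6-manifolds with almost maximal symmetry rank*, arXiv:1612.01962.

[GGS] F. Galaz-Garcia and C. Searle, *Nonnegatively curved 5-manifolds with almost maximal symmetry rank*, Geom. Topol. 18 (2014), 1397–1435; arXiv:1111.3183.

[GGSp] F. Galaz-Garcia and W. Spindeler, *Nonnegatively curved fixed point homogeneous 5-manifolds*, Ann. Global Anal. Geom. 41 (2012); arXiv:1105.0551.

[GS] K. Grove and C. Searle, *Positively curved manifolds with maximal symmetry-rank*, J. Pure Appl. Algebra 91 (1994), 137–142.

[GW] K. Grove and B. Wilking, *A knot characterization and 1-connected nonnegatively curved 4-manifolds with circle symmetry*, Geom. Topol. 18 (2014); arXiv:1304.4827.

[HK] W.-Y. Hsiang and B. Kleiner, *On the topology of positively curved 4-manifolds with symmetry*, J. Differential Geom. 29 (1989), 615–621.

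[K] B. Kleiner, *Riemannian four-manifolds with nonnegative curvature and continuous symmetry*, Ph.D. thesis, University of California, Berkeley, 1990.

[MY] D. Montgomery and C. T. Yang, *Groups on $S^n$ with principal orbits of dimension $n-3$*, Illinois J. Math. 4 (1960), 507–517.

[R] X. Rong, *Positively curved manifolds with almost maximal symmetry rank*, Geom. Dedicata 95 (2002), 157–182.

[SY] C. Searle and D. Yang, *On the topology of non-negatively curved simply connected 4-manifolds with continuous symmetry*, Duke Math. J. 74 (1994), 547–556.

[Sm] S. Smale, *On the structure of 5-manifolds*, Ann. of Math. 75 (1962), 38–46.

[Sp] W. Spindeler, *$S^1$-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature*, arXiv:1510.01548.
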